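\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate, mathrsfs, hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tail}{Tail}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

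\title[Maximal interior regularity for non-local equations]{A characterization of maximal interior Sobolev regularity for non-local equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weak solutions of linear non-local equations of order~$2s$, driven by a symmetric and possibly singular kernel which is Dini continuous along the diagonal. For all~$s \in (0,1)$ and~$p \in (1,\infty)$ we determine exactly when~$L^p$ data give interior~$H^{2s,p}$ estimates. This happens if and only if the second moments of the kernel are non-degenerate and, when~$s > 1/2$, its first moment~$b$ makes~$b \cdot \nabla$ bounded from~$H^{2s,p}$ to~$L^p$. No smallness of~$b$ is needed. The characterization fails for every modulus of continuity which is not Dini.
\end{abstract}

\maketitle

\section{Introduction}

A weak solution of~$-{\rm div}(A \nabla u) = f$, with~$A$ Lipschitz and uniformly elliptic, has two more derivatives than~$f$ in~$L^2$. The Lipschitz assumption is far from necessary. After expanding the divergence, the derivatives of~$A$ appear only in the term~$({\rm div} A) \cdot \nabla u$, and so it is enough that~$A \in W^{1,n}$ when~$n \ge 3$ (Miranda~\cite{M63}), or that the gradient of~$A$ be small in a suitable space of Sobolev multipliers (see~\cite{MS09}).

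\medskip

This paper is about the corresponding question for the non-local equation
\begin{equation} \label{introeq}
\int_{\R^n} \int_{\R^n} (u(x) - u(y)) (\varphi(x) - \varphi(y)) \frac{a(x,y)}{|x-y|^{n+2s}} \, dx dy = \int_\Omega f \varphi \, dx \quad \mbox{for all } \varphi \in C_0^\infty(\Omega),
\end{equation}
and for its analogues with more singular kernels. Suppose that~$a$ is symmetric, lies between two positive constants near the diagonal, and satisfies~$|a(x+z,y+z) - a(x,y)| \le C|z|^s$. Cozzi~\cite[Theorems~2.1 and~2.2]{C17} proved that~$f \in L^2(\Omega)$ then implies~$u \in H^{2s-\eps}_\loc(\Omega)$ for all~$\eps > 0$, by way of an estimate in the Nikol'skii space~$N^{2s,2}$. He left open whether~$u \in H^{2s}_\loc(\Omega)$.

Later work has followed two lines. In the first, the assumptions on~$a$ are weakened and the order of differentiability stays below~$\min\{1,2s\}$. Mengesha, Schikorra and Yeepo~\cite{MSY21} reached all such orders for H\"older coefficients, and Nowak~\cite{N23} did so for VMO coefficients.

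The second line reaches the full order~$2s$, for operators in non-divergence form. Translation invariant kernels were treated by Dong and Kim~\cite{DK12}, and general L\'evy measures by Dong and Ryu~\cite{DR25}; see also~\cite{BWZ17} for the fractional Laplacian. For kernels that depend on~$x$ and are pointwise bounded by that of the fractional Laplacian, $H^{2s,p}$ estimates were proved under H\"older continuity by Dong, Jung and Kim~\cite{DJK23}, under Dini continuity by Ryu~\cite{R26}, and under a sharp square-Dini condition by Dong, Jung and Kim~\cite{DJK26}. For singular kernels depending on~$x$, Schauder estimates in both forms are due to Fern\'andez-Real and Ros-Oton~\cite{FR24}.

The two forms are related. When~$s < 1/2$, the operator in~\eqref{introeq} is itself in non-divergence form. When~$s > 1/2$, it differs from such an operator by a term~$b \cdot \nabla u$, where the \emph{drift}~$b$ is, up to a factor, the first moment of the kernel. If the H\"older exponent of~$a$ exceeds~$2s-1$, as it does in~\cite{C17}, then~$b$ is bounded and a priori estimates of order~$2s$ can be extracted from~\cite{DJK23}. For rougher coefficients~$b$ is only a distribution, and these results do not apply.

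\medskip

We give a necessary and sufficient condition for~$H^{2s,p}$ regularity, to be tested on the individual kernel. The kernel may be a singular measure, and no lower bound is imposed on it. Assuming Dini continuity along the diagonal, we show that the interior~$H^{2s,p}$ estimate holds if and only if the kernel is non-degenerate and, for~$s > 1/2$,
\begin{equation} \label{introdrift}
b \cdot \nabla : H^{2s,p}(\R^n) \longrightarrow L^p(\R^n) \quad \mbox{is bounded}.
\end{equation}
For~$s > 1/2$ we also prove that the Dini assumption cannot be weakened, and we find exactly which moduli of continuity force~\eqref{introdrift}. In particular, the theorem of~\cite{C17} holds with~$\eps = 0$.

Under~\eqref{introdrift} the drift term has the same strength as the leading part, and it need not be small or compact. Moreover,~\eqref{introdrift} controls~$b \cdot \nabla u$ and not~$|b| |\nabla u|$. Our main observation is that a fixed \emph{power} of the perturbation is nevertheless small. This follows from an identity of Cayley--Hamilton type for ordered products of matrices, and it yields both directions of the equivalence.

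\section{Definitions and formal statements} \label{defsec}

Let~$n \ge 1$,~$s \in (0,1)$ and~$\gamma := 2s-1$. We write~$\tau_z u(x) := u(x+z)$ and~$\Delta_h u := \tau_h u - u$. A \emph{modulus} is a continuous, concave, non-decreasing function~$\omega$ on~$[0,+\infty)$ with~$\omega(0) = 0$.

A \emph{kernel} is a family~$K(x,dh)$ of non-negative Borel measures on~$\R^n \setminus \{0\}$, measurable in~$x \in \R^n$. The variable~$h$ stands for the jump~$y - x$. We assume that
\begin{equation} \label{Ksym}
K(x,dh) \, dx \mbox{ is invariant under } (x,h) \mapsto (x+h,-h),
\end{equation}
and that, for all~$x, z \in \R^n$ and~$0 < r \le 1$,
\begin{gather}
\label{Kupper} K(x, \{|h| \ge r\}) \le \Lambda r^{-2s}, \\
\label{Kreg} |K(x+z,\cdot) - K(x,\cdot)| \big( \{ r/2 \le |h| < r \} \big) \le \omega(|z|) \, r^{-2s}.
\end{gather}
Here the bars denote total variation and~$\omega$ is a modulus. The Dini condition is
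\begin{equation} \label{dini}
\int_0^1 \omega(r) \, \frac{dr}{r} < +\infty.
\end{equation}
We call~$K$ a \emph{standard kernel with modulus~$\omega$} if~$K(x,dh) = a(x,x+h) |h|^{-n-2s} dh$, where~$a$ is symmetric and bounded, $a \ge c > 0$ for~$|x-y| < 1$, and~$|a(x+z,y+z) - a(x,y)| \le C \omega(|z|)$.

Our characterization involves two conditions. The first is the \emph{non-degeneracy} used in~\cite{FR24}: there are~$\lambda > 0$ and~$r_0 \in (0,1]$ such that
\begin{equation} \label{ND}
\int_{|h| < r} (e \cdot h)^2 K(x,dh) \ge \lambda r^{2-2s} \quad \mbox{for all } x \in \R^n, \ |e| = 1, \ 0 < r \le r_0.
\end{equation}
The second concerns the \emph{drift} of~$K$, which is the vector-valued distribution~$b$ given by
$$
\langle b, \varphi \rangle := \int_{\R^n} \int_{|h|<1} h \, \Delta_h \varphi(x) \, K(x,dh) \, dx.
$$
The integral converges by~\eqref{Kupper}. Formally,~$b(x) = -2 \, {\rm P.V.} \int_{|h|<1} h \, K(x,dh)$. The condition is that, for some~$M \ge 0$,
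\begin{equation} \label{drift}
\| b \cdot \nabla w \|_{L^p(\R^n)} \le M \| w \|_{H^{2s,p}(\R^n)} \quad \mbox{for all } w \in C_0^\infty(\R^n).
\end{equation}
As usual,~$H^{t,p}(\R^n) = (1-\Delta)^{-t/2} L^p(\R^n)$ and~$H^t = H^{t,2}$. On an open set we use the space of restrictions.

\medskip

Given an open set~$\Omega$, let~$X(\Omega)$ be the space of measurable~$u : \R^n \to \R$ such that~$u \in L^2(\Omega)$ and~$|\Delta_h u(x)|^2$ is integrable with respect to~$K(x,dh)dx$ on~$\{x \in \Omega \mbox{ or } x+h \in \Omega\}$. We say that~$u \in X(\Omega)$ is a \emph{solution in~$\Omega$ with datum}~$f \in L^1_\loc(\Omega)$ if
$$
\E_K(u,\varphi) := \int_{\R^n} \int \Delta_h u(x) \, \Delta_h \varphi(x) \, K(x,dh) \, dx = \int_\Omega f \varphi \, dx \quad \mbox{for all } \varphi \in C_0^\infty(\Omega).
$$
The exterior values of~$u$ enter through
$$
\Tail_\Omega u(x) := \int_{\{x+h \notin \Omega\}} |u(x+h)| \, K(x,dh).
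$$
For open sets~$\Omega' \subset\subset \Omega'' \subset\subset \Omega$ we consider the estimate
\begin{equation} \label{mainest}
\| u \|_{H^{2s,p}(\Omega')} \le C \left( \| u \|_{L^p(\Omega)} + \| \Tail_\Omega u \|_{L^p(\Omega'')} + \| f \|_{L^p(\Omega)} \right).
\end{equation}
Such an inequality always includes the claim that its left side is finite when its right side is.

\begin{theorem} \label{mainthm}
Let~$s \in (0,1)$ and~$1 < p < +\infty$, and let~$K$ satisfy~\eqref{Ksym}--\eqref{dini}. The following are equivalent.
\begin{enumerate}[(i)]
\item There is~$C$ such that, for all~$x_0 \in \R^n$, every solution in~$\Omega = B_3(x_0)$ satisfies~\eqref{mainest} with~$\Omega' = B_1(x_0)$ and~$\Omega'' = B_2(x_0)$.
\item There is~$C$ such that every solution in~$\R^n$ satisfies
$$
\| u \|_{H^{2s,p}(\R^n)} \le C \left( \| u \|_{L^p(\R^n)} + \| f \|_{L^p(\R^n)} \right).
$$
\item $K$ satisfies~\eqref{ND} and, if~$s > 1/2$, also~\eqref{drift}.
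\end{enumerate}
In this case~\eqref{mainest} holds for all open sets~$\Omega' \subset\subset \Omega'' \subset\subset \Omega$ and all solutions in~$\Omega$, with~$C$ depending only on~$n$, $s$, $p$, $\lambda$, $r_0$, $\Lambda$, $\omega$, $M$, $\Omega'$ and~$\Omega''$.
\end{theorem}

\begin{remark} \label{driftrmk}
Let~$s > 1/2$. Testing~\eqref{drift} with linear functions multiplied by a cut-off gives
\begin{equation} \label{bmorrey}
\| b \|_{L^p(B_r(x))} \le C M r^{n/p - \gamma} \quad \mbox{for all } x \in \R^n, \ 0 < r \le 1.
\end{equation}
By the Sobolev embedding, if~$p > n/\gamma$ then~\eqref{drift} just means that~$\sup_x \| b \|_{L^p(B_1(x))} < +\infty$. If~$p < n/\gamma$, it holds for instance when~$b \in L^{n/\gamma} + L^\infty$.

For a standard kernel with~$a(x,y) = 1 + \sigma(x) + \sigma(y)$, where~$\sigma$ is Dini continuous with compact support, $b$ is a multiple of the Riesz fractional gradient~$\nabla^\gamma \sigma$ plus a bounded function. So, for~$p > n/\gamma$, the estimate holds if and only if~$\sigma \in H^{2s-1,p}(\R^n)$. On the other hand, the singular operator~$\sum_i a_i(x) (-\partial_{ii})^s$, with~$a_i$ independent of~$x_i$, has~$b = 0$. It satisfies the estimate for all~$s$ and~$p$ whenever the~$a_i$ are Dini continuous and lie between two positive constants.
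\end{remark}

The next result tells when~\eqref{drift} follows from continuity alone.

\begin{theorem} \label{modthm}
Let~$s \in (1/2,1)$ and let~$\omega$ be a modulus. If
\begin{equation} \label{sqdini}
\int_0^1 \left( \frac{\omega(r)}{r^{2s-1}} \right)^2 \frac{dr}{r} < +\infty,
\end{equation}
then every kernel satisfying~\eqref{Ksym}--\eqref{Kreg} and~\eqref{ND} satisfies~\eqref{drift} and~\eqref{mainest} for all~$1 < p < +\infty$. If~\eqref{sqdini} fails, then some standard kernel with modulus~$\omega$ admits a solution in a ball~$\Omega$, with datum in~$L^2(\Omega)$, which is not in~$H^{2s}_\loc(\Omega)$.
\end{theorem}

\begin{remark}
The kernels of~\cite{C17}, modified on a null set, satisfy~\eqref{Ksym}--\eqref{ND} with~$\omega(r) = C r^s$. This modulus fulfills~\eqref{sqdini}. Those kernels are bounded by~$C|h|^{-n-\beta}$ for~$|h| \ge 1$, with~$\beta > 0$, so that~\eqref{mainest} gives
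$$
\| u \|_{H^{2s}(\Omega')} \le C \left( \| u \|_{L^2(\Omega)} + \int_{\R^n} \frac{|u(x)|}{1+|x|^{n+\beta}} \, dx + \| f \|_{L^2(\Omega)} \right).
$$
This contains both main theorems of~\cite{C17}.
\end{remark}

Lastly, the Dini condition in Theorem~\ref{mainthm} is optimal, even among standard kernels. The range below includes~$p = 2$ whenever~$n \ge 2$.

\begin{theorem} \label{dinithm}
Let~$s \in (1/2,1)$ and~$1 < p < n/(2s-1)$, and let~$\omega$ be any modulus which violates~\eqref{dini}. Then there are a standard kernel with modulus~$\omega$ that satisfies~\eqref{drift}, and a continuous, compactly supported solution~$u$ in~$\R^n$ with datum in~$L^p(\R^n)$, such that~$u \notin H^{2s,p}_\loc(\R^n)$.
\end{theorem}

We make no claim about the optimality of~\eqref{dini} for other values of~$s$ and~$p$; for standard kernels with~$s < 1/2$, compare~\cite{DJK26}.

\medskip

Section~\ref{prelsec} recalls some facts on function spaces, and Section~\ref{auxsec} contains the basic estimates for the kernel. In Section~\ref{parsec} we invert the operator up to a paraproduct with the drift. That paraproduct is studied in Section~\ref{nilsec}, the core of the paper. The three theorems are proved in Sections~\ref{mainsec},~\ref{modsec} and~\ref{optsec}.

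\section{Preliminaries on Bessel potential and Nikol'skii spaces} \label{prelsec}

The material of this section is classical; see~\cite{T83,T92}. Function spaces are over~$\R^n$ unless a set is displayed, and~$\| \cdot \|_q$ is the norm of~$L^q$. The \emph{spectrum} of a distribution is the support of its Fourier transform.

Fix a radial Schwartz function~$\phi$ whose Fourier transform is radially non-increasing, equals~$1$ on~$B_1$ and vanishes outside~$B_2$. Let~$S_k$ be the convolution with~$2^{kn} \phi(2^k \cdot)$ for~$k \ge 0$, and let~$S_k := 0$ for~$k < 0$. For~$k \ge 0$ set
$$
P_k := S_k - S_{k-1}, \qquad \tP_k := S_{k+1} - S_{k-2}, \qquad \Phi_k(x) := 2^{kn} (1 + 2^k |x|)^{-n-2}.
$$
Then~$\tP_k P_k = P_k$, and the kernels of~$S_k$, $P_k$, $\tP_k$ are even and bounded by~$C \Phi_k$. For the letters~$u, v, w, b$ we abbreviate~$u_k := P_k u$, and so on.

If~$v$ has spectrum in~$\{|\xi| \le 2^{k+3}\}$, then~$v = S_{k+3} v$, and therefore
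\begin{equation} \label{peetre}
\sup_{|h| \le 2^{-k}} |D^i v(x+h)| \le C 2^{ik} \, \Phi_k * |v| (x), \qquad i = 0, 1, 2.
\end{equation}
In particular~$|v|^p \le C \Phi_k * |v|^p$. By Fubini's theorem, for every function~$\beta$,
\begin{equation} \label{morrey}
\| \beta v \|_p \le C \, 2^{kn/p} \sup_x \| \beta \|_{L^p(B_{2^{-k}}(x))} \, \| v \|_p.
\end{equation}

For~$t \in \R$, the Nikol'skii space~$N^{t,q} = B^t_{q,\infty}$ has norm~$\sup_k 2^{tk} \| v_k \|_q$. When~$0 < t < 1$, an equivalent norm is~$\| v \|_q + \sup_h |h|^{-t} \| \Delta_h v \|_q$. For~$t > s$ we have
\begin{equation} \label{embed}
\| v \|_{N^{s,q}} \le C \| v \|_{N^{t,q}}^{s/t} \| v \|_q^{1-s/t}, \qquad N^{t,q} \subset N^{s,\bar q} \quad \mbox{if } 0 \le \frac1q - \frac{1}{\bar q} \le \frac{t-s}{n}.
\end{equation}
The quantity~$e_{l,q}(v) := \| v - S_l v \|_q + 2^{-l} \| \nabla S_l v \|_q$ satisfies, for~$1 \le q < +\infty$,
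\begin{equation} \label{ebounds}
\begin{aligned}
e_{l,q}(v) & \le C 2^{-tl} \| v \|_{N^{t,q}} && \mbox{if } 0 < t < 1, \\
e_{l,q}(v) & \le C \min\{1, 2^{k-l}\} \| v \|_q && \mbox{if } v \mbox{ has spectrum in } \{|\xi| \le 2^{k+3}\}.
\end{aligned}
\end{equation}

We will use a large parameter~$\mu \ge 1$. Set
$$
d_k := \mu + 4^{sk}, \qquad \| u \|_\mu := \| (d_k u_k)_k \|_{L^p(\ell^2)},
$$
and let~$H_\mu$ be the space~$H^{2s,p}$ with this norm. Note that~$d_j \le d_k \le 4^{s(k-j)} d_j$ for~$j \le k$. By the Littlewood--Paley theorem,~$\| (P_k f)_k \|_{L^p(\ell^2)}$ is comparable to~$\| f \|_p$, and~$\| u \|_\mu$ is comparable to~$\mu \| u \|_p + \| u \|_{H^{2s,p}}$. Moreover, if~$g_k$ has spectrum in~$\{2^{k-3} \le |\xi| \le 2^{k+3}\}$ (with no lower bound when~$k \le 1$), then
\begin{equation} \label{LP}
\Big\| \sum_k g_k \Big\|_p \le C \| (g_k)_k \|_{L^p(\ell^2)}, \qquad \Big\| \sum_k g_k \Big\|_\mu \le C \| (d_k g_k)_k \|_{L^p(\ell^2)}.
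\end{equation}
Here and below, until~$\mu$ is fixed, \emph{the constants~$c$ and~$C$ are independent of~$\mu$} and of all dyadic indices.

\section{Some auxiliary results} \label{auxsec}

In Sections~\ref{auxsec}--\ref{nilsec} the kernel~$K$ satisfies~\eqref{Ksym}--\eqref{dini} and vanishes on~$\{|h| \ge 1\}$. We write~$\E = \E_K$ and define the operator~$L$ by~$\langle Lv, \varphi \rangle := \E(v,\varphi)$.

By concavity,~$\int \Phi_k(z) \omega(|z|) \, dz \le C \omega(2^{-k})$. It is convenient to use a slowly varying majorant of~$\omega(2^{-k})$. Let~$\sigma := \gamma/2$ if~$s > 1/2$ and~$\sigma := 1/2$ otherwise, and put
$$
\omega_k := 2^{-\sigma k} + \sum_{j \ge 0} 2^{-\sigma|j-k|} \omega(2^{-j}), \qquad \eps_k := \frac{4^{sk} \omega_k}{d_k}, \qquad \eps := \sum_{k \ge 0} \eps_k.
$$
Then~$\omega_j \le 2^{\sigma|j-k|} \omega_k$ and~$\sum_k \omega_k < +\infty$. By dominated convergence,
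$$
\eps \le C \qquad \mbox{and} \qquad \eps \to 0 \mbox{ as } \mu \to +\infty.
$$

For~$l \ge 0$ let~$\Sigma_l := \{2^{-l-1} \le |h| < 2^{-l}\}$. A signed kernel~$J$ on~$\{|h|<1\}$ has \emph{size~$m$} if it satisfies~\eqref{Ksym} and~$|J|(x,\Sigma_l) \le m 4^{sl}$ for all~$x$ and~$l$. Thus~$K$ has size~$4\Lambda$, and
$$
J^z(x,\cdot) := K(x+z,\cdot) - K(x,\cdot)
$$
has size~$\omega(|z|)$. We denote by~$L_J$ the operator of~$J$, and by~$\E_J^l$, $L_J^l$, $b_J^l$ the form, the operator and the drift of the restriction of~$J$ to~$\Sigma_l$. The subscript is dropped when~$J = K$. By symmetry,
$$
L_J^l v(x) = -2 \int_{\Sigma_l} \Delta_h v(x) \, J(x,dh), \qquad b_J^l(x) = -2 \int_{\Sigma_l} h \, J(x,dh).
$$
Finally, let~$\mathcal{I} := (\max\{0,\gamma\}, \min\{1,2s\})$. This interval is centered at~$s$.

\begin{lemma} \label{basiclem}
Let~$J$ have size~$m$. For~$1 \le q < +\infty$,
\begin{equation} \label{diff}
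\int_{\R^n} \int_{\Sigma_l} |\Delta_h v(x)|^q \, |J|(x,dh) \, dx \le C m 4^{sl} e_{l,q}(v)^q.
\end{equation}
If~$q > 1$ and~$t \in \mathcal{I}$, then~$L_J : N^{t,q} \to N^{t-2s,q}$ has norm at most~$Cm$. If moreover~$\Psi$ is the convolution with an even function~$\psi$ such that~$|\psi| \le C \Phi_k$, then
\begin{equation} \label{comm}
\| \tP_k (\Psi L - L \Psi) v \|_q \le C \omega_k 2^{(2s-t)k} \| v \|_{N^{t,q}}.
\end{equation}
\end{lemma}

\begin{proof}
The measure~$|J|(x,dh)dx$ is symmetric as well. Hence the integrals of~$|g(x)|^q$ and of~$|g(x+h)|^q$ over~$\R^n \times \Sigma_l$ are both at most~$m 4^{sl} \| g \|_q^q$. We apply this to~$g = v - S_l v$. Since~$|\Delta_h S_l v| \le C 2^{-l} \Phi_l * |\nabla S_l v|$ for~$h \in \Sigma_l$, by~\eqref{peetre}, we get~\eqref{diff}. H\"older's inequality now gives
\begin{equation} \label{bilinear}
|\E_J^l(v,\varphi)| \le C m 4^{sl} e_{l,q}(v) \, e_{l,q'}(\varphi).
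\end{equation}
By~\eqref{ebounds} and duality, and because~$0 < 2s-t < 1$,
$$
\| P_k L_J v \|_q \le C m \| v \|_{N^{t,q}} \sum_l 2^{(2s-t)l} \min\{1,2^{k-l}\} \le C m 2^{(2s-t)k} \| v \|_{N^{t,q}}.
$$
Lastly,~$\Psi L - L \Psi = \int \psi(z) L_{J^z} \tau_z \, dz$, which gives~\eqref{comm}.
\end{proof}

\begin{lemma} \label{driftlem}
For all~$k, l \ge 0$,
\begin{equation} \label{bl}
\| S_k b^l \|_\infty \le C \omega_k 2^{\gamma l + k - l}, \qquad \| b^l \|_\infty \le C \omega_l 2^{\gamma l}.
\end{equation}
In particular~$b = \sum_l b^l$ is bounded if~$s \le 1/2$. If~$s > 1/2$, then
\begin{equation} \label{bk}
\| b_k \|_\infty \le C \omega(2^{-k}) 2^{\gamma k} \quad (k \ge 1), \qquad \| S_k b \|_\infty \le C \omega_k 2^{\gamma k} \quad (k \ge 0).
\end{equation}
\end{lemma}

\begin{proof}
For~$J$ of size~$m$, estimate~\eqref{diff} with~$q = 1$ gives~$|\langle b_J^l, \varphi \rangle| \le C m 2^{\gamma l} e_{l,1}(\varphi)$. Thus
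$$
\| \tP_k b_J^l \|_\infty \le C m 2^{\gamma l} \min\{1,2^{k-l}\}.
$$
For~$k \ge 1$ the kernel~$\psi$ of~$P_k$ has zero mean, so that~$P_k b^l = \int \psi(z) \tP_k b^l_{J^z} \, dz$. Therefore
$$
\| P_k b^l \|_\infty \le C \omega(2^{-k}) 2^{\gamma l} \min\{1,2^{k-l}\}.
$$
For~$k = 0$ the same holds without the factor~$\omega(1)$, by taking~$J = K$. Summation gives~\eqref{bk} and the first bound in~\eqref{bl}. The second one follows, since~\eqref{Kreg} implies~$\| b^l - S_l b^l \|_\infty \le C \omega_l 2^{\gamma l}$.
\end{proof}

From here to the end of Section~\ref{nilsec} we also assume~\eqref{ND}.

\begin{lemma} \label{coerlem}
There are~$k_0$ and~$l_0$ such that, if~$k \ge k_0$ and~$w \in L^2$ has spectrum in~$\{2^{k-2} \le |\xi| \le 2^{k+2}\}$, then
\begin{equation} \label{coer}
\sum_{l=k}^{k+l_0} \E^l(w,w) \ge c \, 4^{sk} \| w \|_2^2.
\end{equation}
Moreover, every~$v \in L^2$ with~$\E(v,v) < +\infty$ belongs to~$N^{s,2}$.
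\end{lemma}

\begin{proof}
Let~$r = \delta 2^{-k} \le r_0$, with~$\delta \in (0,1)$. For~$|h| < r$, Taylor's formula and~\eqref{peetre} give
$$
|\Delta_h w|^2 \ge \tfrac12 |h \cdot \nabla w|^2 - C |h|^4 16^k (\Phi_k * |w|)^2.
$$
By~\eqref{ND} and~\eqref{Kupper}, the integral over~$\R^n \times \{|h| < r\}$ is at least~$(c - C\delta^2) r^{2-2s} 4^k \| w \|_2^2$. We fix~$\delta$ small. By~\eqref{bilinear}, the shells with~$l > k + l_0$ contribute at most~$C 4^{sk - (1-s) l_0} \| w \|_2^2$. This proves~\eqref{coer} for~$l_0$ large.

For the second claim, set~$y_k := \sum_j \min\{1,4^{j-k}\} \| v_j \|_2^2$. This sequence is finite and non-increasing, and~$e_{l,2}(v)^2 \le C y_l$ by Plancherel's theorem. Jensen's inequality and~\eqref{bilinear}, applied to~$J^{-z}$, give
$$
\E^l(v_k,v_k) \le C \int \Phi_k(z) \, \E^l(\tau_z v, \tau_z v) \, dz \le C \E^l(v,v) + C \omega_k 4^{sl} y_l.
$$
Hence~\eqref{coer} yields~$\| v_k \|_2^2 \le C_v 4^{-sk} + C \omega_k y_k$ for all~$k$, with~$C_v$ depending on~$v$. Inserting this in the definition of~$y_k$, we find
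$$
4^{sk} y_k \le C C_v + C \Big( \sum_{j \le k} 4^{(1-s)(j-k)} \omega_j + \sum_{j > k} \omega_j \Big) \max_{j \le k} 4^{sj} y_j.
$$
The bracket tends to zero as~$k \to +\infty$. So~$4^{sk} y_k$ is bounded, and~$v \in N^{s,2}$.
\end{proof}

\section{A parametrix} \label{parsec}

We first invert~$\mu + L$ on one dyadic block. As~$K$ may be singular, we work with integral bounds for the kernels involved. Given~$k$,~$\eta \in \{0,s\}$ and an integral operator~$V$, let~$\tn{V}_\eta$ be the larger of
$$
\sup_x \int |V(x,y)| (1+2^k|x-y|)^\eta \, dy \quad \mbox{and} \quad \sup_y \int |V(x,y)| (1+2^k|x-y|)^\eta \, dx.
$$
Let~$\Sch_k$ be the Banach algebra of those~$V$ with~$\tn{V}_s < +\infty$ and~$V = S_{k+2} V = V S_{k+2}$. By Schur's test,~$\tn{V}_0$ bounds the norm of~$V$ on~$L^q$ for all~$1 \le q \le +\infty$. Part~(b) of the next lemma is a uniform version of Wiener's lemma for Schur classes, and its proof follows the argument of~\cite{B87,S07}.

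\begin{lemma} \label{schurlem}
\textup{(a)} If~$V_k \in \Sch_k$ and~$\tn{V_k}_s \le 1$ for all~$k$, then~$(g_k) \mapsto (V_k g_k)$ has norm at most~$C$ on~$L^p(\ell^2)$.

\textup{(b)} If~$E \in \Sch_k$,~$\tn{E}_s \le C_1$ and~$\| E \|_{L^2 \to L^2} \le \kappa$, with~$0 < \kappa < 1$, then~$\sum_{i \ge 1} \tn{E^i}_s \le C(n,s,C_1,\kappa)$.
\end{lemma}

\begin{proof}
(a) The case~$p = 2$ is clear. The identity~$V_k = V_k S_{k+2}$ and the weight give, respectively, the two bounds in
$$
\int_{|x-y| > 2|y-y'|} |V_k(x,y) - V_k(x,y')| \, dx \le C \min \left\{ 2^k |y-y'|, (2^k |y-y'|)^{-s} \right\}.
$$
The sum over~$k$ is bounded, and the same holds for the transposed kernels. These are H\"ormander's conditions, so the vector-valued Calder\'on--Zygmund theorem~\cite{RRT86} applies.

(b) For~$V \in \Sch_k$, the functions~$V(x,\cdot)$ and~$V(\cdot,y)$ have~$L^2$ norm at most~$C 2^{kn/2} \| V \|_{L^2 \to L^2}$. Splitting the integrals at~$|x-y| = R 2^{-k}$, we get~$\tn{V}_0 \le C R^{n/2} \| V \|_{L^2 \to L^2} + R^{-s} \tn{V}_s$. We optimize in~$R > 0$ and use the subadditivity of the weight to obtain
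$$
\tn{V^2}_s \le 2 \tn{V}_s \tn{V}_0 \le C \| V \|_{L^2 \to L^2}^{\nu} \tn{V}_s^{2-\nu}, \qquad \nu := \frac{2s}{n+2s}.
$$
Thus~$c_i := \kappa^{-2^i} \tn{E^{2^i}}_s$ satisfies~$c_{i+1} \le C c_i^{2-\nu}$, whence~$c_i \le \exp(C (2-\nu)^i)$. It follows that~$\tn{E^{2^i}}_s \le 1/2$ for some~$i = i(n,s,C_1,\kappa)$, which implies the claim.
\end{proof}

\begin{lemma} \label{Vlem}
There are~$V_k \in \Sch_k$, with~$\tn{V_k}_s \le C$ and with range contained in that of~$\tP_k$, such that
\begin{equation} \label{Vinv}
V_k \tP_k (\mu + L) v_k = d_k v_k \quad \mbox{for all } v \in L^q, \ 1 < q < +\infty.
\end{equation}
The operators~$D_k := d_k^{-1} \tP_k (\mu + L) \tP_k$ also belong to~$\Sch_k$, with~$\tn{D_k}_s \le C$.
\end{lemma}

\begin{proof}
Let~$\psi$ be the kernel of~$\tP_k$. The kernel of~$\tP_k L^l \tP_k$ is~$\E^l(\psi(\cdot - x), \psi(\cdot - y))$. For~$l \ge k$ we have~$|\Delta_h \psi| \le C 2^{k-l} \Phi_k$ on~$\Sigma_l$, so this kernel is bounded by~$C 4^{sl + k - l} \Phi_k * \Phi_k(x-y)$. For~$l < k$ we use that~$L^l$ is given by measures of mass at most~$C 4^{sl}$ and range at most~$2^{-l}$. This yields~$\tn{\tP_k L^l \tP_k}_s \le C 4^{sl} 2^{s(k-l)}$. Summing over~$l$, we get~$\tn{D_k}_s \le C$.

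As quadratic forms on~$L^2$, we have~$c \tP_k^2 \le D_k \le C_2 \tP_k^2$, with~$0 < c < C_2$. This follows from~\eqref{bilinear} and~\eqref{coer}, and from~$\mu \ge 1$ when~$k < k_0$. Hence~$E_k := \tP_k^2 - C_2^{-1} D_k$ has norm at most~$1 - c/C_2$ on~$L^2$. By Lemma~\ref{schurlem}(b), the operator
$$
V_k := C_2^{-1} \tP_k \sum_{i \ge 0} E_k^i
$$
satisfies~$\tn{V_k}_s \le C$. Since~$C_2^{-1} D_k v_k = (\Id - E_k) v_k$, identity~\eqref{Vinv} follows.
\end{proof}

We will use twice the method of continuity along the kernels~$(1-\theta) K_0 + \theta K$,~$\theta \in [0,1]$, where~$K_0 := \mathbf{1}_{\{|h|<1\}} |h|^{-n-2s} dh$. They satisfy our assumptions uniformly in~$\theta$ and have drift~$\theta b$. The operator~$L_{K_0}$ is a positive multiple of~$(-\Delta)^s$ plus the convolution with a finite measure. So, for large~$\mu$, the operator~$\mu + L_{K_0}$ is an isomorphism from~$N^{t,q}$ to~$N^{t-2s,q}$ and from~$H_\mu$ to~$L^p$.

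\begin{proposition} \label{nikprop}
Let~$t \in \mathcal{I}$ and~$1 < q < +\infty$. For large~$\mu$, the map~$\mu + L : N^{t,q} \to N^{t-2s,q}$ is an isomorphism, and its inverse has norm at most~$C$.
\end{proposition}

\begin{proof}
We have~$\tP_k (\mu+L) v_k = P_k (\mu+L) v - \tP_k (P_k L - L P_k) v$. By~\eqref{Vinv} and~\eqref{comm},
$$
2^{tk} \| v_k \|_q \le C \| (\mu+L) v \|_{N^{t-2s,q}} + C \eps_k \| v \|_{N^{t,q}}.
$$
For large~$\mu$ the last term can be absorbed, and the method of continuity applies.
\end{proof}

At the order~$2s$ the drift must be separated from the operator. We do this with Bony's paraproduct~\cite{B81}; a related splitting of non-divergence operators is used in~\cite{DJK26}. Set
$$
G_k(u) := \nabla S_{k-5} u, \qquad \Pi u := \begin{cases} \sum_k b_k \cdot G_k(u) & \mbox{if } s > 1/2, \\ 0 & \mbox{if } s \le 1/2, \end{cases} \qquad \Q f := \sum_k d_k^{-1} V_k P_k f.
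$$
The term~$b_k \cdot G_k(u)$ has spectrum in~$\{2^{k-2} \le |\xi| \le 2^{k+2}\}$. By~\eqref{bk}, the operator~$\Pi$ is therefore continuous from~$H_\mu$ to the tempered distributions.

\begin{proposition} \label{parprop}
For large~$\mu$, the operators~$\mu + L - \Pi : H_\mu \to L^p$ and~$\Q : L^p \to H_\mu$ are isomorphisms. They and their inverses have norm at most~$C$, and
\begin{equation} \label{parametrix}
\| \Q (\mu + L - \Pi) u - u \|_\mu \le C \eps \| u \|_\mu.
\end{equation}
If~$s > 1/2$, then~$\| b \cdot \nabla w - \Pi w \|_p \le C \| w \|_{H^{2s,p}}$ for Schwartz functions~$w$. So~\eqref{drift} is equivalent to the boundedness of~$\Pi : H^{2s,p} \to L^p$.
\end{proposition}

\begin{proof}
We claim that~$\mathcal{R} u := Lu - \Pi u - \sum_j \tP_j L u_j$ satisfies
\begin{equation} \label{Rest}
\| \mathcal{R} u \|_p \le C \eps \| u \|_\mu.
\end{equation}
By density we may take~$u$ to be a Schwartz function with compact spectrum. Let~$\Theta_l := S_l$ if~$s \le 1/2$, and~$\Theta_l := \Id$ otherwise. For~$J$ of size~$m$, split~$L_J = L_J' + L_J''$, where~$L_J'' := \sum_l b_J^l \cdot \nabla \Theta_l$ and
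$$
L_J' v := -2 \sum_l \int_{\Sigma_l} \left( \Delta_h v - h \cdot \nabla \Theta_l v \right) J(\cdot,dh).
$$
Then
\begin{equation} \label{Rsplit}
\mathcal{R} u = \sum_j (L' \tP_j - \tP_j L') u_j - \sum_j \tP_j L'' u_j + (L'' u - \Pi u).
\end{equation}

We first check that~$\| L_J' v_j \|_p \le C m 4^{sj} \| v_j \|_p$. For~$l > j$ we have~$\Theta_l v_j = v_j$, so Taylor's formula and~\eqref{peetre} bound the~$l$-th term by~$C m 4^{sl+j-l} \| v_j \|_p$. For~$l \le j$ the increment contributes at most~$C m 4^{sl} \| v_j \|_p$ and the gradient at most~$C m 2^{\gamma l + j} \| v_j \|_p$. When~$s \le 1/2$, the gradient term vanishes unless~$l \ge j-1$. In all cases the sum over~$l$ is as claimed. Since~$\tau_z L' - L' \tau_z = L'_{J^z} \tau_z$, we deduce that
$$
\| (L' \tP_j - \tP_j L') u_j \|_p \le C \omega_j 4^{sj} \| u_j \|_p \le C \eps_j \| u \|_\mu.
$$

Next, by comparing spectra,~$\tP_j L'' u_j = \tP_j \sum_l S_{j+3} b^l \cdot \nabla \Theta_l u_j$. This obeys the same bound. Indeed, we use~\eqref{bk} if~$s > 1/2$, and we sum the first inequality in~\eqref{bl} over~$l \ge j-1$ if~$s \le 1/2$.

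Consider now the last term of~\eqref{Rsplit}. If~$s > 1/2$, it equals
$$
b \cdot \nabla u - \Pi u = \sum_j S_{j+4} b \cdot \nabla u_j,
$$
and the~$j$-th summand again has norm at most~$C \omega_j 4^{sj} \| u_j \|_p$. This also proves the last assertion of the proposition. If~$s \le 1/2$, then~\eqref{bl} gives
$$
\| b^l \cdot \nabla S_l u \|_p \le C \omega_l \min \left\{ \| u \|_{H^{2s,p}}, 4^{sl} \| u \|_p \right\} \le C \eps_l \| u \|_\mu.
$$
Summing, we obtain~\eqref{Rest}.

We can now write~$P_k (\mu + L - \Pi) u = \tP_k (\mu+L) u_k + r_k$, where
$$
r_k := P_k \mathcal{R} u + \sum_{|j-k| \le 2} \tP_k ( P_k \tP_j L - L P_k \tP_j ) u_j.
$$
By~\eqref{Rest} and~\eqref{comm}, we have~$\| (r_k) \|_{L^p(\ell^2)} \le C \eps \| u \|_\mu$. Since~$\tP_k (\mu+L) u_k = D_k (d_k u_k)$, Lemma~\ref{schurlem}(a) shows that~$\mu + L - \Pi$ is bounded. The same lemma and~\eqref{LP} show that~$\Q$ is bounded. By~\eqref{Vinv},
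$$
\Q (\mu + L - \Pi) u = u + \sum_k d_k^{-1} V_k r_k,
$$
which gives~\eqref{parametrix}. For large~$\mu$ it follows that~$\| u \|_\mu \le C \| (\mu + L - \Pi) u \|_p$. So~$\mu + L - \Pi$ is an isomorphism, by the method of continuity. Then~$\Q$ is one too, by~\eqref{parametrix}.
\end{proof}

The operator~$\Q \Pi$ is close to another paraproduct, as in the paracontrolled calculus of~\cite{GIP15}.

\begin{lemma} \label{Xlem}
Let~$s > 1/2$. Set~$X_k := d_k^{-1} V_k b_k$ for~$k \ge 5$ and~$X_k := 0$ for~$k < 5$. Then
\begin{equation} \label{Xhyp}
X_k \mbox{ has spectrum in } \{2^{k-2} \le |\xi| \le 2^{k+2}\}, \qquad \| X_k \|_\infty \le C_0 \eps_k 2^{-k},
\end{equation}
with~$C_0$ independent of~$\mu$. Moreover, for all~$u \in H_\mu$,
\begin{equation} \label{Xapprox}
\| V_k P_k \Pi u - d_k X_k \cdot G_k(u) \|_p \le C \eps_k \| u \|_\mu.
\end{equation}
\end{lemma}

\begin{proof}
Property~\eqref{Xhyp} follows from~\eqref{bk} and Lemma~\ref{Vlem}. Write~$G_k = G_k(u)$. Let~$V \in \Sch_k$ with~$\tn{V}_s \le C$, and let~$i \le k$. For~$|x-y| \le 2^{-i}$, estimate~\eqref{peetre} gives
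$$
|\nabla u_i(y) - \nabla u_i(x)| \le C (2^i |x-y|)^s \, \Phi_i * |\nabla u_i|(x).
$$
The part of~$|V(x,y)|$ where~$|x-y| > 2^{-i}$ has norm~$\tn{\cdot}_0$ at most~$C 2^{s(i-k)}$. Hence
$$
\Big\| \int |V(\cdot,y)| \, |\nabla u_i(y) - \nabla u_i(\cdot)| \, dy \Big\|_p \le C 2^{s(i-k)} \frac{2^i}{d_i} \| u \|_\mu \le C 2^{(1-s)(i-k)} \frac{2^k}{d_k} \| u \|_\mu.
$$
Summing over~$i$ and using~\eqref{bk}, we get
\begin{equation} \label{Vcomm}
\| V (b_j \cdot G_j) - (V b_j) \cdot G_j \|_p \le C \eps_k \| u \|_\mu \quad \mbox{for } |j-k| \le 2.
\end{equation}
Now,
$$
P_k \Pi u - b_k \cdot G_k = \sum_{|j-k| \le 2} \Big( P_k (b_j \cdot G_j) - (P_k b_j) \cdot G_j + (P_k b_j) \cdot (G_j - G_k) \Big).
$$
This has norm at most~$C \eps_k \| u \|_\mu$, by~\eqref{Vcomm} with~$V = P_k$ and the bound~$\| G_j - G_k \|_p \le C 2^k d_k^{-1} \| u \|_\mu$. We conclude by applying~$V_k$ and using~\eqref{Vcomm} with~$V = V_k$.
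\end{proof}

\section{An estimate for the powers of a paraproduct} \label{nilsec}

We start with an algebraic fact. Given~$n \times n$ matrices~$A_1, \ldots, A_m$ and a set~$S = \{i_1 < \cdots < i_r\}$ of indices, write~$A_S := A_{i_r} \cdots A_{i_1}$, with~$A_\varnothing := \Id$.

\begin{lemma} \label{CHlem}
There are~$m = m(n) \ge 1$ and real multilinear forms~$c_S$ such that, for all real~$n \times n$ matrices,
\begin{equation} \label{CH}
A_m \cdots A_1 = \sum_{S \subsetneq \{1,\ldots,m\}} c_S \big( (A_i)_{i \notin S} \big) \, A_S.
\end{equation}
\end{lemma}

Unlike in the polarized Cayley--Hamilton identity, the factors on the right keep their order. This will be essential. The proof is the leading-word argument used for Noetherianity results such as those of~\cite{SS17}. It rests on Higman's lemma~\cite{H52}: in any infinite sequence of finite words over a finite alphabet, some word is a subsequence of a later one.

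\begin{proof}
Let~$E_\alpha$, for~$\alpha \in \{1,\ldots,n\}^2$, be the elementary matrices. The space of~$m$-linear maps from matrices to matrices has the basis
$$
(A_1,\ldots,A_m) \longmapsto (A_1)_{\alpha_1} \cdots (A_m)_{\alpha_m} E_{\alpha_0},
$$
indexed by the words~$\alpha_0 \alpha_1 \ldots \alpha_m$. We order these words lexicographically, so that each non-zero map has a leading word. Let~$\mathscr{V}_m$ be the span of all maps~$c((A_i)_{i \notin S}) A_S$, with~$S \subseteq \{1,\ldots,m\}$ and~$c$ multilinear. Let~$\mathscr{V}_m'$ be the span of those with~$S$ a proper subset. We must show that~$\mathscr{V}_m = \mathscr{V}_m'$ for some~$m \ge 1$.

Suppose not. The number of leading words of a subspace equals its dimension. So for each~$m$ there is~$F_m \in \mathscr{V}_m$ whose leading word is not the leading word of any element of~$\mathscr{V}_m'$. Infinitely many of these words begin with the same letter~$\alpha_0$. By Higman's lemma, among them there are two,~$\alpha_0 \alpha_1 \ldots \alpha_m$ and~$\alpha_0 \alpha_1' \ldots \alpha_{m'}'$ with~$m < m'$, such that~$\alpha_j = \alpha'_{i_j}$ for some~$1 \le i_1 < \cdots < i_m \le m'$. The map
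$$
(A_1,\ldots,A_{m'}) \longmapsto F_m(A_{i_1},\ldots,A_{i_m}) \prod_{i \notin \{i_1,\ldots,i_m\}} (A_i)_{\alpha_i'}
$$
belongs to~$\mathscr{V}_{m'}'$. Inserting fixed letters at fixed places preserves the lexicographic order. Hence this map has the same leading word as~$F_{m'}$, a contradiction.
\end{proof}

In the rest of the section~$s > 1/2$, and~$(X_k)$ is any sequence of real vector fields which satisfies~\eqref{Xhyp} and vanishes for~$k < 5$. Define
$$
T_k u := X_k \cdot G_k(u), \qquad T_I := \sum_{k \in I} T_k, \qquad T := \sum_k T_k,
$$
where~$I$ is any set of indices. The spectrum of~$T_k u$ lies in~$\{2^{k-3} \le |\xi| \le 2^{k+3}\}$. In particular,
\begin{equation} \label{triang}
G_k(T_j u) = 0 \quad \mbox{and} \quad T_k T_j = 0 \qquad \mbox{for } k \le j.
\end{equation}
For a sequence~$F = (F_k)$ of vector fields, set
$$
\NN(F) := \| (d_k X_k \cdot F_k)_k \|_{L^p(\ell^2)}.
$$
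Writing~$G(u) := (G_k(u))_k$, we have~$\| T_I u \|_\mu \le C \NN(G(u))$ by~\eqref{LP}.

\begin{proposition} \label{nilprop}
Let~$m$ be as in Lemma~\ref{CHlem}, and suppose that
\begin{equation} \label{Nbound}
\NN(G(u)) \le M_1 \| u \|_\mu \quad \mbox{for all } u \in H_\mu.
\end{equation}
Then~$\| T^{m+2} \|_{H_\mu \to H_\mu} \le C(M_1) \, \eps$. The constant depends on~$(X_k)$ only through~$C_0$ and~$M_1$, and does not depend on~$\mu$.
\end{proposition}

\begin{proof}
In this proof~$C$ may depend on~$M_1$.

\emph{Step 1.} Let~$\beta := (\sum_k d_k^2 |X_k|^2)^{1/2}$. We claim that
\begin{equation} \label{betaest}
\| \beta v \|_p \le C 2^{-j} d_j \| v \|_p \quad \mbox{if } v \mbox{ has spectrum in } \{|\xi| \le 2^{j+3}\}.
\end{equation}
Fix~$x_0$ and let~$w^i(x) := (x-x_0)_i \, \phi(2^j(x-x_0))$, for~$i = 1,\ldots,n$. Then~$\| w^i \|_\mu \le C d_j 2^{-j-jn/p}$, and~$G_k(w^i) = \nabla w^i$ for~$k \ge j+6$. Since~$\phi(0) > 0$, we have~$|X_k| \le C \sum_i |X_k \cdot \nabla w^i|$ on~$B := B_{c2^{-j}}(x_0)$. Thus~\eqref{Nbound} gives
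$$
\Big\| \Big( \sum_{k \ge j+6} d_k^2 |X_k|^2 \Big)^{1/2} \Big\|_{L^p(B)} \le C d_j 2^{-j-jn/p}.
$$
On the other hand,~$\sum_{k < j+6} d_k \| X_k \|_\infty \le C 2^{\gamma j} \le C 2^{-j} d_j$. Now~\eqref{betaest} follows from~\eqref{morrey}.

\emph{Step 2.} We replace~$T_I$ by an operator that acts pointwise. Let~$A_j$ be the matrix~$(\partial_a X_j^{a'})_{a,a'}$, so that~$|A_j| \le C \eps_j$. For sequences~$F = (F_k)$ define
$$
(\A_I F)_k := \sum_{j \in I, \, j < k} A_j F_j, \qquad [F] := \NN(F) + \sum_k \eps_k \| \beta F_k \|_p.
$$
Note that~$[F] \le C \| \beta \sup_k |F_k| \|_p$. Since~$|(\A_I F)_k| \le C \sum_j \eps_j |F_j|$, this gives
\begin{equation} \label{Abound}
[\A_I F] \le C [F].
\end{equation}
We claim that
\begin{equation} \label{intertwine}
[G(T_I u) - \A_I G(u)] \le C \eps \| u \|_\mu.
\end{equation}
Indeed,~$\nabla T_j u = A_j G_j(u) + R_j$, with~$R_j := (D^2 S_{j-5} u) X_j$. By~\eqref{triang}, the~$k$-th term of the sequence in~\eqref{intertwine} equals
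$$
\sum_{j \in I, \, j < k} R_j - Y_k, \qquad \mbox{where} \quad Y_k := \sum_{j \in I, \, k-8 < j < k} (\Id - S_{k-5}) \nabla T_j u.
$$
As~$s < 1$, we have~$\| D^2 S_{j-5} u \|_p \le C 4^j d_j^{-1} \| u \|_\mu$. So~\eqref{betaest} gives~$\| \beta R_j \|_p \le C \eps_j \| u \|_\mu$, which takes care of the first sum. By~\eqref{Nbound}, we have~$\| Y_k \|_p \le C 2^k d_k^{-1} \| u \|_\mu$. Hence~\eqref{Xhyp} and~\eqref{betaest} give
$$
d_k \| X_k \cdot Y_k \|_p + \eps_k \| \beta Y_k \|_p \le C \eps_k \| u \|_\mu,
$$
and~\eqref{intertwine} follows.

The operators~$T_I$ are bounded on~$H_\mu$, uniformly in~$I$. So~\eqref{Abound}, \eqref{intertwine} and a telescopic sum show that, for~$r \le m$ and any sets~$I_0, \ldots, I_r$,
\begin{equation} \label{telescope}
\NN \big( G(T_{I_r} \cdots T_{I_0} u) - \A_{I_r} \cdots \A_{I_0} G(u) \big) \le C \eps \| u \|_\mu.
\end{equation}
Together with~\eqref{Nbound}, this implies
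\begin{equation} \label{Aprod}
\NN \big( \A_{I_r} \cdots \A_{I_0} G(u) \big) \le C \| u \|_\mu.
\end{equation}

\emph{Step 3.} Write~$\A$ for~$\A_I$ when~$I$ contains all indices. Then
$$
\big( \A^{m+1} G(u) \big)_k = \sum_{j_0 < j_1 < \cdots < j_m < k} A_{j_m} \cdots A_{j_1} \, A_{j_0} G_{j_0}(u).
$$
At each point~$x$ we apply~\eqref{CH} to the product~$A_{j_m}(x) \cdots A_{j_1}(x)$. Fix a proper subset~$S$ of~$\{1,\ldots,m\}$, let~$S^c$ be its complement, and freeze the indices~$j_i$ with~$i \in S^c$. Let~$j^*$ be the largest of them. The coefficient~$c_S$ is then a scalar function of~$x$, bounded by~$C \prod_{i \in S^c} \eps_{j_i}$. It depends neither on~$k$ nor on the remaining indices.

The remaining indices are increasing and smaller than~$k$, and each ranges over an interval determined by the frozen ones. Since~\eqref{CH} preserves the order of the factors, the sum over them equals
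$$
\mathbf{1}_{\{k > j^*\}} \, c_S \, \big( \A_{I_r} \cdots \A_{I_0} G(u) \big)_k,
$$
where~$r = |S|$ and the intervals~$I_0, \ldots, I_r$ do not depend on~$x$ or~$k$. We estimate this sequence by~\eqref{Aprod}, and then sum over the frozen indices and over~$S$. The result is
$$
\NN \big( \A^{m+1} G(u) \big) \le C \sum_S \eps^{m-|S|} \| u \|_\mu \le C \eps \| u \|_\mu.
$$
By~\eqref{telescope}, we conclude that~$\| T^{m+2} u \|_\mu \le C \NN(G(T^{m+1} u)) \le C \eps \| u \|_\mu$.
\end{proof}

Thus~\eqref{Nbound} makes~$\Id + T$ invertible for large~$\mu$, however large~$M_1$ is. There is a converse.

\begin{proposition} \label{convprop}
For every~$M_0$ there are~$M_1$ and~$\mu_0$ with the following property. Let~$\mu \ge \mu_0$, and suppose that a linear map~$W : H_\mu \to H_\mu$ satisfies
$$
\| W w \|_\mu + \NN(G(Ww)) \le M_0 \| w \|_\mu \quad \mbox{and} \quad (\Id + T) W w = w \qquad \mbox{for all } w \in H_\mu.
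$$
Then~\eqref{Nbound} holds, and~$W$ is an isomorphism.
\end{proposition}

\begin{proof}
For~$\theta \ge 0$ let~$c_k := \min\{1, (\theta-k)_+\}$. Denote by~$T^\theta$ and~$\NN^\theta$ the objects built from the fields~$c_k X_k$, and by~$M(\theta)$ the best constant in~\eqref{Nbound} for~$\NN^\theta$. Only finitely many~$c_k$ are non-zero. Therefore~$M(\theta)$ is finite and continuous in~$\theta$, with~$M(0) = 0$, and~$T^\theta$ is nilpotent by~\eqref{triang}.

If~$c_k (1-c_j) \ne 0$, then~$k \le j$. So~\eqref{triang} gives~$c_k T_k (T - T^\theta) W = 0$ for all~$k$. It follows that
$$
W^\theta := W + (T - T^\theta) W = \Id - T^\theta W
$$
satisfies~$c_k T_k W^\theta = c_k T_k W$. Hence~$W^\theta = (\Id + T^\theta)^{-1}$ and
$$
\| W^\theta w \|_\mu + \NN^\theta(G(W^\theta w)) \le C (1+M_0) \| w \|_\mu.
$$
Since~$\Id - W^\theta = T^\theta W^\theta$, we have the identity
$$
\Id = W^\theta \sum_{i=0}^{m+1} (\Id - W^\theta)^i + (T^\theta)^{m+2} (W^\theta)^{m+2}.
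$$
Applying~$\NN^\theta \circ G$ to it, we find a constant~$C_3$, depending on~$M_0$ but not on~$\theta$ or~$\mu$, such that
$$
M(\theta) \le C_3 + C_3 M(\theta) \, \| (T^\theta)^{m+2} \|_{H_\mu \to H_\mu}.
$$
By Proposition~\ref{nilprop} we can choose~$\mu_0$ so that~$M(\theta) \le 3C_3$ implies~$C_3 \| (T^\theta)^{m+2} \| \le 1/2$, and hence~$M(\theta) \le 2C_3$. By continuity,~$M(\theta) \le 2C_3$ for all~$\theta$. Letting~$\theta \to +\infty$ gives~\eqref{Nbound} with~$M_1 = 2C_3$. After enlarging~$\mu_0$, Proposition~\ref{nilprop} shows that~$\Id + T$ is invertible, and then~$W$ is its inverse.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}} \label{mainsec}

Here~$L$ and~$\E$ refer to the restriction of~$K$ to~$\{|h|<1\}$. By~\eqref{Ksym}, \eqref{Kupper} and H\"older's inequality, long jumps satisfy
\begin{equation} \label{long}
\Big\| \int_{|h| \ge \rho} |v(\cdot+h)| \, K(\cdot,dh) \Big\|_q \le \Lambda \rho^{-2s} \| v \|_q \qquad \mbox{for } 0 < \rho \le 1.
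\end{equation}
When~$s > 1/2$ and~\eqref{ND} holds, we let~$T$ be built from the fields of Lemma~\ref{Xlem}. For large~$\mu$, estimates~\eqref{parametrix} and~\eqref{Xapprox} show that
$$
Z u := \Q (\mu + L - \Pi) u - u + \sum_k \left( d_k^{-1} V_k P_k \Pi u - T_k u \right)
$$
defines an operator on~$H_\mu$ of norm at most~$C\eps$. If~$u \in H_\mu$ and~$\Pi u \in L^p$, then
\begin{equation} \label{reduction}
\Q (\mu+L) u = (\Id + T + Z) u, \qquad \NN(G(u)) \le C \left( \| \Pi u \|_p + \| u \|_\mu \right).
\end{equation}
The inequality comes from~\eqref{Xapprox} and Lemma~\ref{schurlem}(a).

\begin{proof}[Proof that~\textup{(iii)} implies~\eqref{mainest} and~\textup{(i)}]
\emph{Step 1: solvability in~$\R^n$.} We claim that~$\mu + L : H_\mu \to L^p$ is an isomorphism for large~$\mu$. For~$s \le 1/2$ this is Proposition~\ref{parprop}. For~$s > 1/2$ the operator~$\Pi$ is bounded, so~\eqref{reduction} gives~\eqref{Nbound} with~$M_1 = C(1+M)$. By Proposition~\ref{nilprop}, for large~$\mu$ we have~$\| T^{m+2} \| \le 1/2$. Thus~$\Id + T$ has an inverse which is bounded independently of~$\mu$. For large~$\mu$ the same is then true of~$\Id + T + Z$, and the claim follows from~\eqref{reduction}.

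We now fix~$t \in \mathcal{I}$ with~$t > s$. We also fix~$\mu$, large enough for the claim and for the finitely many uses of Proposition~\ref{nikprop} below.

\emph{Step 2: localization.} Let~$D < +\infty$ be the sum of the norms on the right of~\eqref{mainest}. Take an open set~$U$ with~$\Omega' \subset\subset U \subset\subset \Omega''$, and let~$\rho_0 := \min\{1, \dist(U,\partial\Omega'')\}$. The function~$\bar u := u \mathbf{1}_{\Omega''}$ is a solution in~$U$ for the truncated kernel, with datum
$$
\bar f := f + 2 \int_{|h| \ge \rho_0} \Delta_h u \, K(\cdot,dh) - 2 \int_{\rho_0 \le |h| < 1} \Delta_h \bar u \, K(\cdot,dh).
$$
By~\eqref{long}, we have~$\| \bar f \|_{L^p(U)} \le C D$. From now on we drop the bars and let~$K$ be the truncated kernel. So~$u \in L^2 \cap L^p$ has compact support.

Let~$\chi, \eta \in C_0^\infty(U)$ take values in~$[0,1]$, and let~$0 < \rho \le 1$. We call~$(\chi,\eta)$ a \emph{$\rho$-pair} if~$|\nabla \chi| \le 1/\rho$ and~$\eta = 1$ on the~$\rho$-neighborhood of~$\supp \chi$. Testing the equation with~$\chi\varphi$ gives
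\begin{equation} \label{cutoff}
\E(\chi u, \varphi) = \int \chi f \varphi \, dx + \CC(\eta u, \varphi) + \CC((1-\eta) u, \varphi),
\end{equation}
where
$$
\CC(v,\varphi) := \int_{\R^n} \int \Delta_h \chi \, ( v \, \Delta_h \varphi - \varphi \, \Delta_h v ) \, K(x,dh) \, dx.
$$
Only jumps with~$|h| \ge \rho$ contribute to the last term of~\eqref{cutoff}. Hence~\eqref{long} and~\eqref{diff} give
\begin{equation} \label{Cest}
\begin{aligned}
|\CC((1-\eta)u, \varphi)| & \le C \rho^{-2s} \| u \|_q \| \varphi \|_{q'}, \\
|\CC(v,\varphi)| & \le C \rho^{-1} \sum_l 2^{\gamma l} \left( \| v \|_q \, e_{l,q'}(\varphi) + e_{l,q}(v) \| \varphi \|_{q'} \right) \\
& \le C \rho^{-1} \| v \|_{N^{s,q}} \| \varphi \|_{N^{2s-t,q'}}.
\end{aligned}
\end{equation}
In the last line we used that both~$s$ and~$2s-t$ lie in~$\mathcal{I}$.

\emph{Step 3: Nikol'skii regularity.} Let~$1 < q \le p$, and suppose that~$\eta u \in N^{s,q}$ for all~$\eta \in C_0^\infty(U)$. By~\eqref{cutoff} and~\eqref{Cest}, we have~$(\mu+L)(\chi u) \in N^{t-2s,q}$. Proposition~\ref{nikprop} provides existence in~$N^{t,q}$ and uniqueness in~$N^{s,q}$. So, for every~$\rho$-pair,
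\begin{equation} \label{gain}
\| \chi u \|_{N^{t,q}} \le C \rho^{-2} \left( D + \| \eta u \|_{N^{s,q}} \right).
\end{equation}
Our supposition is true for~$q = \min\{2,p\}$, by Lemma~\ref{coerlem}, because~$\eta u$ has finite energy and compact support. Using~\eqref{gain} and the embedding in~\eqref{embed} finitely many times, we see that it is true for~$q = p$.

Choose cut-offs~$\chi_0, \chi_1, \ldots$, equal to~$1$ on~$\Omega'$ and supported in a fixed compact subset of~$U$, so that~$(\chi_i,\chi_{i+1})$ is a~$c2^{-i}$-pair. Set~$y_i := \| \chi_i u \|_{N^{t,p}}$. Estimate~\eqref{gain} with a fixed~$\eta$ shows that~$4^{-i} y_i$ is bounded. Hence~$y := \sup_i 4^{-it/(t-s)} y_i$ is finite. By~\eqref{gain} and~\eqref{embed},
$$
y_i \le C 4^i \big( D + y_{i+1}^{s/t} D^{1-s/t} \big).
$$
So~$y \le C (D + y^{s/t} D^{1-s/t})$, and therefore~$y \le C D$.

\emph{Step 4: conclusion.} Take~$\chi = \chi_0$ and~$\eta = \chi_1$. For smooth~$v \in N^{s,p}$ and~$\varphi \in C_0^\infty$,
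$$
\CC(v,\varphi) = \langle L\chi, v\varphi \rangle - \int_{\R^n} \int \Delta_h \chi \, \Delta_h v \, (\varphi + \tau_h \varphi) \, K(x,dh) \, dx.
$$
By~\eqref{diff}, the integral is bounded by~$C \| v \|_{N^{s,p}} \| \varphi \|_{p'}$. Taylor's formula shows that~$L\chi - b \cdot \nabla \chi$ is a bounded function. If~$s \le 1/2$, then~$b$ is bounded. If~$s > 1/2$, then~\eqref{bmorrey} and~\eqref{morrey} give
$$
\| b v \|_p \le C \sum_j 2^{\gamma j} \| v_j \|_p \le C \| v \|_{N^{s,p}}.
$$
In both cases,~$|\CC(v,\varphi)| \le C \| v \|_{N^{s,p}} \| \varphi \|_{p'}$. This extends to~$v = \eta u$ by~\eqref{Cest}, since~$\eta u \in N^{t,p}$ implies~$S_j(\eta u) \to \eta u$ in~$N^{s,p}$.

Returning to~\eqref{cutoff}, we obtain~$\| (\mu+L)(\chi u) \|_p \le C D$. By Step~1 and the uniqueness in~$N^{s,p}$, it follows that~$\| \chi u \|_{H^{2s,p}} \le C D$. This is~\eqref{mainest}. The constant does not change when the sets are translated, so~(i) holds as well.
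\end{proof}

\begin{proof}[Proof that~\textup{(i)} implies~\textup{(ii)}]
The localization principle~\cite[Theorem~2.4.7]{T92} gives
\begin{equation} \label{locprinc}
\| u \|_{H^{2s,p}}^p \le C \sum_{x_0} \| u \|_{H^{2s,p}(B_1(x_0))}^p,
\end{equation}
where~$x_0$ runs over any sufficiently fine lattice. On~$B_2(x_0)$ we have~$\Tail_{B_3(x_0)} u \le \int_{|h| \ge 1} |\tau_h u| \, K(\cdot,dh)$. So~(ii) follows from~(i) and~\eqref{long}.
\end{proof}

\begin{proof}[Proof that~\textup{(ii)} implies~\textup{(iii)}]
By~\eqref{long}, statement~(ii) also holds for the truncated kernel. The form~$\E$, with domain~$X(\R^n)$, is a symmetric Dirichlet form on~$L^2$. Hence its resolvent~$\mathcal{G}_\mu$ satisfies~$\mu \| \mathcal{G}_\mu g \|_p \le \| g \|_p$ for~$g \in L^2 \cap L^p$; see~\cite[Section~1.3]{D89}. As~$\mathcal{G}_\mu g$ is a solution with datum~$g - \mu \mathcal{G}_\mu g$, statement~(ii) yields
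\begin{equation} \label{resolvent}
\| \mathcal{G}_\mu g \|_\mu \le C \| g \|_p, \qquad (\mu + L) \mathcal{G}_\mu g = g,
\end{equation}
with~$C$ independent of~$\mu \ge 1$. By density,~$\mathcal{G}_\mu$ extends to~$L^p$, and~\eqref{resolvent} remains true.

\emph{Non-degeneracy.} Fix~$x_0$, a unit vector~$e$, and numbers~$0 < \rho \le 1 \le R$. Let~$\chi \ne 0$ be a real Schwartz function with spectrum in~$B_{1/2}$, and set
$$
\chi_\rho(x) := \chi \Big( \frac{x-x_0}{\rho} \Big), \qquad v(x) := \chi_\rho(x) \cos \Big( \frac{R \, e \cdot x}{\rho} \Big).
$$
The spectrum of~$v$ lies where~$|\xi|$ is comparable to~$R/\rho$, and~$\| v \|_2^2 = c \rho^n$. By~\eqref{resolvent},
$$
\langle \mathcal{G}_1 v, v \rangle \le C \| v \|_p \| v \|_{H^{-2s,p'}} \le C (\rho/R)^{2s} \rho^n.
$$
The Cauchy--Schwarz inequality gives~$\| v \|_2^4 \le \langle \mathcal{G}_1 v, v \rangle \, (\E(v,v) + \| v \|_2^2)$. Hence
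$$
c R^{2s} \rho^{n-2s} \le \E(v,v) + \| v \|_2^2.
$$
On the other hand,
$$
|\Delta_h v|^2 \le 2 |\Delta_h \chi_\rho|^2 + 2 \chi_\rho^2 \min\{4, R^2 \rho^{-2} (e \cdot h)^2\}.
$$
By~\eqref{bilinear}, we have~$\E(\chi_\rho,\chi_\rho) \le C \rho^{n-2s}$. In the second term we use~\eqref{Kupper} for~$|h| \ge \rho$, and we compare~$K(x,\cdot)$ with~$K(x_0,\cdot)$ through~\eqref{Kreg} for~$|h| < \rho$. After dividing by~$\rho^{n-2s}$, we find
$$
c R^{2s} \le C + C R^2 \Big( \rho^{2s-2} \int_{|h| < \rho} (e \cdot h)^2 K(x_0,dh) + \omega(\rho) \Big).
$$
Fixing~$R$ large, we obtain~\eqref{ND} for all sufficiently small radii.

\emph{The drift condition.} Let~$s > 1/2$. Since~\eqref{ND} holds, Sections~\ref{parsec} and~\ref{nilsec} are now available. For large~$\mu$, the operator
$$
\Pi \mathcal{G}_\mu = \Id - (\mu + L - \Pi) \mathcal{G}_\mu
$$
has norm at most~$C$ on~$L^p$, and~$W_0 := \mathcal{G}_\mu \Q^{-1}$ has norm at most~$C$ on~$H_\mu$. By~\eqref{reduction}, we have~$(\Id + T) W_0 = \Id - Z W_0$. For large~$\mu$ we may thus define~$W := W_0 (\Id - Z W_0)^{-1}$. It satisfies
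$$
(\Id + T) W = \Id, \qquad \| W w \|_\mu + \| \Pi W w \|_p + \NN(G(Ww)) \le M_0 \| w \|_\mu,
$$
with~$M_0$ independent of~$\mu$. By Proposition~\ref{convprop}, for large~$\mu$ the map~$W$ is an isomorphism. Hence~$\Pi = (\Pi W) W^{-1}$ is bounded from~$H^{2s,p}$ to~$L^p$. By Proposition~\ref{parprop}, this is~\eqref{drift}.
\end{proof}

\section{Proof of Theorem~\ref{modthm}} \label{modsec}

Assume~\eqref{sqdini}. Then~\eqref{dini} holds, and~$\sum_k \| b_k \|_\infty^2 < +\infty$ by~\eqref{bk}. Each~$|G_k(u)|$ is dominated by the Hardy--Littlewood maximal function of~$\nabla u$. So~\eqref{LP} gives~$\| \Pi u \|_p \le C \| \nabla u \|_p$. Thus~\eqref{drift} holds, and Theorem~\ref{mainthm} applies.

\medskip

Suppose now that~\eqref{sqdini} fails. Then~$\bar\omega(r) := \frac12 \min\{\omega(r), r^\gamma\}$ is a Dini modulus for which~$\sum_l \bar\omega(2^{-l})^2 4^{\gamma l} = +\infty$. Let~$a(x,y) := 0$ for~$|x-y| \ge 1$, and
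$$
a(x,y) := 1 + \bar\omega(2^{-l}) \cos \big( 2^{l-1} (x_1+y_1) \big) \quad \mbox{for } y-x \in \Sigma_l.
$$
By concavity,~$\bar\omega(2^{-l}) \min\{1,2^l|z|\} \le \bar\omega(|z|)$. So~$a$ defines a standard kernel with modulus~$\bar\omega \le \omega$. By oddness and scaling,
$$
b^l(x) = 2 \bar\omega(2^{-l}) \sin(2^l x_1) \int_{\Sigma_l} \frac{h \sin(2^{l-1} h_1)}{|h|^{n+2s}} \, dh = c \, \bar\omega(2^{-l}) 2^{\gamma l} \sin(2^l x_1) \, e_1,
$$
with~$c > 0$ independent of~$l$. By Parseval's identity,~$b \notin L^2_\loc$. So~\eqref{drift} fails for~$p = 2$, and therefore statement~(ii) of Theorem~\ref{mainthm} fails too.

Consider the pairs~$(u,f) \in H^s(B_4(x_0)) \times L^2(B_3(x_0))$ such that~$u$, extended by zero, is a solution in~$B_3(x_0)$ with datum~$f$. They form a Banach space. Suppose that, for every~$x_0$, all such~$u$ belong to~$H^{2s}(B_1(x_0))$. The closed graph theorem then gives
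$$
\| u \|_{H^{2s}(B_1(x_0))} \le C \left( \| u \|_{H^s(B_4(x_0))} + \| f \|_{L^2(B_3(x_0))} \right).
$$
By periodicity, one constant works for all~$x_0 \in (2\pi/N) \Z^n$, where~$N$ is a large integer. A solution in~$\R^n$ lies in~$X(\R^n) = H^s$, and testing with~$u$ gives~$\| u \|_{H^s} \le C (\| u \|_2 + \| f \|_2)$. So~\eqref{locprinc} yields~(ii), a contradiction. \qed

\section{Optimality of the Dini condition} \label{optsec}

We finally prove Theorem~\ref{dinithm}. Without~\eqref{dini}, a small drift at each scale can make the slope of a solution grow without bound. For local equations this mechanism appears in the examples of Jin, Maz'ya and Van Schaftingen~\cite{JMV09}. We let it act along a Cantor set of critical size.

\begin{proof}[Proof of Theorem~\ref{dinithm}]
\emph{Step 1: parameters.} Let~$d := n - \gamma p \in (0,n)$ and~$\rho := 2^{-n/d} < 1/2$. The sequence
$$
t_k := \max \left\{ k^{-2}, \min\{ k^{-1}, \omega(\rho^{2k}) \} \right\}, \qquad k \ge 1,
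$$
is non-increasing, and its sum diverges by the condensation test. Set~$\nu_{2^i} := t_{2^{i+1}}$, and let~$\log \nu_k$ be affine in~$k$ on each interval~$[2^i,2^{i+1}]$. Then~$t_{4k} \le \nu_k \le t_k \le 1/k$, so that~$\sum_k \nu_k = +\infty$. Also~$\nu_{k+1}/\nu_k \to 1$, because~$|\log t_k| \le 2 \log k$. Define
$$
\Gamma_k := \prod_{1 \le j < k} (1+\nu_j), \qquad g_k := \nu_k \Gamma_k = \Gamma_{k+1} - \Gamma_k, \qquad W_k := \nu_k^{1-p} \Gamma_k^{-p}, \qquad \ell_k := \rho^k W_k^{1/d}.
$$
Then
\begin{equation} \label{params}
2^{nk} \ell_k^{n - \gamma p} = W_k, \qquad W_k g_k^p = \nu_k.
\end{equation}
The ratio of consecutive terms tends to~$1$ for~$\Gamma_k$, $g_k$ and~$W_k$, and to~$\rho$ for~$\ell_k$. We use this freely to sum geometric series. Fix~$\bar\rho \in (\rho,1/2)$, and~$k_1$ such that~$\rho^{2k} \le \ell_k \le 1$ and~$\ell_{k+1} \le \bar\rho \ell_k$ for~$k \ge k_1$. Constants may depend on these choices.

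\emph{Step 2: the function~$u$.} Let~$\mathscr{D}_{k_1}$ consist of one cube of side~$\ell_{k_1}$. The family~$\mathscr{D}_{k+1}$ is obtained by replacing each~$Q \in \mathscr{D}_k$ with its~$2^n$ corner cubes of side~$\ell_{k+1}$, called its children. For~$Q \in \mathscr{D}_k$ with center~$x_Q$, let~$B_Q := B_{10 n \ell_k}(x_Q)$, and let~$U_k$ be the union of these balls. The balls of one generation have bounded overlap, and~$B_Q$ contains the balls of the children of~$Q$.

Let~$\delta := (1-2\bar\rho)/3$. Take a smooth~$\psi$, with values in~$[0,1]$, equal to~$1$ on the cube of side~$1+\delta$ and supported in the cube of side~$1+2\delta$, both centered at the origin. Put~$\psi_Q := \psi((\cdot - x_Q)/\ell_k)$. The concentric dilates~$(1+2\delta)Q$,~$Q \in \mathscr{D}_k$, are disjoint. Moreover,~$\psi_Q = 1$ on the~$c\ell_k$-neighborhood of~$(1+2\delta)Q'$, for each child~$Q'$. With~$\psi_* \in C_0^\infty$ equal to~$1$ on~$U_{k_1}$, define
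$$
u := \Gamma_{k_1} x_1 \psi_* + \sum_{k \ge k_1} u^k, \qquad u^k := g_k \sum_{Q \in \mathscr{D}_k} (x - x_Q)_1 \, \psi_Q.
$$
We have~$|D^i u^k| \le C_i g_k \ell_k^{1-i}$. So the series converges in~$C^\alpha$ for all~$\alpha < 1$, and hence in~$H^s$. For~$Q \in \mathscr{D}_k$,
\begin{equation} \label{almostlinear}
|u(x) - u(y) - \Gamma_k (x_1 - y_1)| \le C g_k \ell_k \quad \mbox{for } x, y \in B_Q.
\end{equation}
Indeed, there is a fixed~$N$ such that~$\nabla u^j = g_j e_1$ on~$B_Q$ for~$j \le k-N$, while~$\sum_{j > k-N} |u^j| \le C g_k \ell_k$.

Let~$L_0$ be the operator with kernel~$|h|^{-n-2s}dh$, and let~$F := L_0 u$. By scaling,~$\| L_0 u^k \|_1 \le C g_k W_k \ell_k^{\gamma(p-1)}$, so~$F \in L^1$. Set~$\theta_Q := \psi_Q - \sum_{Q'} \psi_{Q'}$, where~$Q'$ runs over the children of~$Q$. Then
\begin{equation} \label{Fest}
|F| + \ell_k |\nabla F| \le C g_k \ell_k^{-\gamma} \quad \mbox{on } \supp \theta_Q, \ Q \in \mathscr{D}_k.
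\end{equation}
To see this, use~$|D^i L_0 u^j| \le C g_j \ell_j^{-\gamma-i}$ for~$j \le k+1$. The sum of the remaining~$u^j$ is bounded by~$C g_k \ell_k$ and vanishes within distance~$c\ell_k$ of~$\supp \theta_Q$.

\emph{Step 3: the kernel.} We split~$F$ into pieces of zero mean. Let~$m_Q := \int \psi_Q F \, dx$. Summing~\eqref{Fest} over~$Q$ and its descendants gives~$|m_Q| \le C g_k \ell_k^{n-\gamma}$, since~$2^n \rho^{n-\gamma} < 1$. Take~$\zeta \in C_0^\infty(B_1(6e_1))$ with integral~$1$, and set
$$
\zeta_Q := \ell_k^{-n} \zeta \big( (\cdot - x_Q)/\ell_k \big), \qquad F_Q := \theta_Q F + \sum_{Q'} m_{Q'} \zeta_{Q'}.
$$
Then~$\int F_Q \, dx = m_Q$, and~$F_Q$ satisfies the bound~\eqref{Fest} everywhere. For any~$k_0 \ge k_1$, a telescopic sum gives
\begin{equation} \label{Fsplit}
F = F_* + \sum_{k \ge k_0} \sum_{Q \in \mathscr{D}_k} (F_Q - m_Q \zeta_Q) \quad \mbox{in } L^1,
\end{equation}
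where~$F_* := F - \sum_{Q \in \mathscr{D}_{k_0}} (\psi_Q F - m_Q \zeta_Q)$ belongs to~$L^1 \cap L^\infty$.

Both~$F_Q$ and~$\zeta_Q$ are supported in~$B_Q$. We have~$(x-x_Q)_1 \le 4\ell_k$ on the first support and~$(x-x_Q)_1 \ge 5\ell_k$ on the second. Therefore
$$
J_Q(x,y) := - \frac{F_Q(x) \zeta_Q(y) - F_Q(y) \zeta_Q(x)}{2 \Gamma_k (x_1 - y_1)}
$$
is symmetric, is supported in~$\{x, y \in B_Q, \ |x-y| \ge \ell_k\}$, and satisfies
\begin{equation} \label{Jest}
|J_Q| + \ell_k |\nabla J_Q| \le C \nu_k \ell_k^{-n-2s}.
\end{equation}
Let~$I := \{k \ge k_0 : t_k > k^{-2}\}$ and
$$
a(x,y) := 1 + |x-y|^{n+2s} \sum_{k \in I} \sum_{Q \in \mathscr{D}_k} J_Q(x,y).
$$
At each point only a bounded number of terms are non-zero, so~$|a-1| \le C/k_0$. We fix~$k_0$ so large that~$|a-1| \le 1/2$ and~$20 n \ell_{k_0} < 1$. For~$k \in I$ we have~$\nu_k \le \omega(\ell_k)$, and thus~$\nu_k \min\{1, |z|/\ell_k\} \le \omega(|z|)$. By~\eqref{Jest}, the function~$a$ defines a standard kernel with modulus~$\omega$.

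\emph{Step 4: the datum.} By~\eqref{almostlinear} and~\eqref{Jest},
$$
\Big| 2 \int (u(x) - u(y)) J_Q(x,y) \, dy + F_Q(x) - m_Q \zeta_Q(x) \Big| \le C \nu_k g_k \ell_k^{-\gamma} \mathbf{1}_{B_Q}(x).
$$
In view of~\eqref{Fsplit}, the function~$u$ is a solution in~$\R^n$ with a datum~$f$ such that
$$
|f| \le |F_*| + C \sum_{k \ge k_0} c_k g_k \ell_k^{-\gamma} \mathbf{1}_{U_k},
$$
where~$c_k := \nu_k$ for~$k \in I$ and~$c_k := 1$ otherwise. We have~$|U_j| \le C 2^{nj} \ell_j^n$. So, by~\eqref{params}, the~$L^p$ norm of the last sum on~$U_j \setminus U_{j+1}$ is at most
$$
C \sum_{k_0 \le k \le j} (2\bar\rho)^{n(j-k)/p} c_k \nu_k^{1/p}.
$$
Since~$c_k^p \nu_k \le k^{-2}$, Young's inequality for sequences shows that~$f \in L^p$.

\emph{Step 5: the drift condition.} For a function~$v$, consider the fractional sharp maximal function
$$
v^\sharp(x) := \sup_{B \ni x} \frac{1}{|B|^{1+\gamma/n}} \int_B |v - (v)_B| \, dy,
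$$
where~$B$ is a ball and~$(v)_B$ is the mean of~$v$ on it. We recall that~$\| v^\sharp \|_p \le C \| v \|_{H^{\gamma,p}}$; see~\cite{DS84}. Let~$y_Q := \inf_Q v^\sharp$, with~$\| v \|_p$ added when~$Q$ is the initial cube. Set~$z_j := (\ell_j^n \sum_{Q \in \mathscr{D}_j} y_Q^p)^{1/p}$. The sets obtained by removing from each~$Q$ its children are disjoint and have measure at least~$c|Q|$. Hence
\begin{equation} \label{zsum}
\sum_j z_j^p \le C \| v \|_{H^{\gamma,p}}^p.
\end{equation}
Let~$Q \in \mathscr{D}_k$, and let~$Q^j \in \mathscr{D}_j$ be the cubes that contain it. Comparing means on nested balls, we get
$$
|v| \le C \ell_k^\gamma v^\sharp + C \sum_{j=k_1}^k \ell_j^\gamma y_{Q^j} \quad \mbox{a.e. in } B_Q.
$$
We integrate over~$U_k$ and use~\eqref{params}. Since~$\nu_k (W_k/W_j)^{1/p} = \nu_k^{1/p} \nu_j^{1/p'} \Gamma_j/\Gamma_k$, we obtain
$$
\nu_k \ell_k^{-\gamma} \| v \|_{L^p(U_k)} \le C \nu_k \| v^\sharp \|_p + C \sum_{j=k_1}^k \nu_k^{1/p} \nu_j^{1/p'} \frac{\Gamma_j}{\Gamma_k} \, z_j.
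$$
Telescopic sums give~$\sum_{j \le k} \nu_j \Gamma_j \le 2\Gamma_k$ and~$\sum_{k \ge j} \nu_k/\Gamma_k \le 2/\Gamma_j$. By the first bound and H\"older's inequality, the~$p$-th power of the last sum above is at most~$C (\nu_k/\Gamma_k) \sum_{j \le k} \Gamma_j z_j^p$. By the second bound,~\eqref{zsum} and~$\sum_k \nu_k^p < +\infty$, we conclude that
$$
\sum_k \nu_k^p \ell_k^{-\gamma p} \| v \|_{L^p(U_k)}^p \le C \| v \|_{H^{\gamma,p}}^p.
$$
Now~\eqref{Jest} gives~$|b| \le C \sum_k \nu_k \ell_k^{-\gamma} \mathbf{1}_{U_k}$. The sets~$U_k$ are nested and the coefficients grow geometrically, so~$|b|^p \le C \sum_k \nu_k^p \ell_k^{-\gamma p} \mathbf{1}_{U_k}$. Thus~$\| b v \|_p \le C \| v \|_{H^{\gamma,p}}$, which implies~\eqref{drift}.

\emph{Step 6: lack of regularity.} Let~$Q \in \mathscr{D}_k$. On~$(1+2\delta)Q \setminus (1+\delta)Q$ we have
$$
\partial_1 u = \Gamma_k + g_k \, \partial_1 (x_1 \psi) \big( (\cdot - x_Q)/\ell_k \big).
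$$
The function~$\partial_1(x_1\psi)$ equals~$1$ on the inner boundary of the rescaled set and~$0$ on the outer one, so it is not constant there. Hence~$(\partial_1 u)^\sharp \ge c g_k \ell_k^{-\gamma}$ on~$Q$. For~$v = \partial_1 u$ this gives~$z_k^p \ge c W_k g_k^p = c \nu_k$, which is not summable. By~\eqref{zsum}, we have~$\partial_1 u \notin H^{\gamma,p}$. As~$u$ has compact support, it does not belong to~$H^{2s,p}_\loc(\R^n)$.
\end{proof}

\begin{thebibliography}{BWZ17}

\bibitem[B87]{B87} B.~A.~Barnes, \emph{The spectrum of integral operators on Lebesgue spaces}, J. Operator Theory 18 (1987), 115--132.

\bibitem[BWZ17]{BWZ17} U.~Biccari, M.~Warma, E.~Zuazua, \emph{Local elliptic regularity for the Dirichlet fractional Laplacian}, Adv. Nonlinear Stud. 17 (2017), 387--409.

\bibitem[B81]{B81} J.-M.~Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

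\bibitem[C17]{C17} M.~Cozzi, \emph{Interior regularity of solutions of non-local equations in Sobolev and Nikol'skii spaces}, Ann. Mat. Pura Appl. 196 (2017), 555--578.

\bibitem[D89]{D89} E.~B.~Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem[DS84]{DS84} R.~A.~DeVore, R.~C.~Sharpley, \emph{Maximal functions measuring smoothness}, Mem. Amer. Math. Soc. 47 (1984), no.~293.

\bibitem[DJK23]{DJK23} H.~Dong, P.~Jung, D.~Kim, \emph{Boundedness of non-local operators with spatially dependent coefficients and $L_p$-estimates for non-local equations}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2111.04029.

\bibitem[DJK26]{DJK26} H.~Dong, P.~Jung, D.~Kim, \emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients}, arXiv:2611.31039.

\bibitem[DK12]{DK12} H.~Dong, D.~Kim, \emph{On $L_p$-estimates for a class of non-local elliptic equations}, J. Funct. Anal. 262 (2012), 1166--1199.

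\bibitem[DR25]{DR25} H.~Dong, J.~Ryu, \emph{$L_p$-estimates for nonlocal equations with general L\'evy measures}, arXiv:2512.24704.

\bibitem[FR24]{FR24} X.~Fern\'andez-Real, X.~Ros-Oton, \emph{Schauder and Cordes--Nirenberg estimates for nonlocal elliptic equations with singular kernels}, Proc. Lond. Math. Soc. 129 (2024); arXiv:2308.11383.

\bibitem[GIP15]{GIP15} M.~Gubinelli, P.~Imkeller, N.~Perkowski, \emph{Paracontrolled distributions and singular PDEs}, Forum Math. Pi 3 (2015), e6.

\bibitem[H52]{H52} G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952), 326--336.

\bibitem[JMV09]{JMV09} T.~Jin, V.~Maz'ya, J.~Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris 347 (2009), 773--778.

\bibitem[MS09]{MS09} V.~Maz'ya, T.~Shaposhnikova, \emph{Theory of Sobolev multipliers}, Springer, 2009.

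\bibitem[MSY21]{MSY21} T.~Mengesha, A.~Schikorra, S.~Yeepo, \emph{Calderon--Zygmund type estimates for nonlocal PDE with H\"older continuous kernel}, Adv. Math. 383 (2021); arXiv:2001.11944.

\bibitem[M63]{M63} C.~Miranda, \emph{Sulle equazioni ellittiche del secondo ordine di tipo non variazionale, a coefficienti discontinui}, Ann. Mat. Pura Appl. 63 (1963), 353--386.

\bibitem[N23]{N23} S.~Nowak, \emph{Improved Sobolev regularity for linear nonlocal equations with VMO coefficients}, Math. Ann. 385 (2023); arXiv:2108.02856.

\bibitem[RRT86]{RRT86} J.~L.~Rubio de Francia, F.~J.~Ruiz, J.~L.~Torrea, \emph{Calder\'on--Zygmund theory for operator-valued kernels}, Adv. Math. 62 (1986), 7--48.

\bibitem[R26]{R26} J.~Ryu, \emph{Sobolev regularity for nondivergence form nonlocal equations with irregular kernels}, arXiv:2611.20875.

\bibitem[SS17]{SS17} S.~V.~Sam, A.~Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017), 159--203.

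\bibitem[S07]{S07} Q.~Sun, \emph{Wiener's lemma for infinite matrices}, Trans. Amer. Math. Soc. 359 (2007), 3099--3123.

\bibitem[T83]{T83} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem[T92]{T92} H.~Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.

\end{thebibliography}

\end{document}
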